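\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\weak}{\rightharpoonup}

\title[Weak sequential convergence for radial mass critical NLS]
{A short proof of the $L^{2}$ weak sequential convergence of radial mass critical NLS solutions to the ground state}
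\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fan: in dimension $d\le 3$, a non-scattering radial $L^2$ solution of the focusing mass critical nonlinear Schr\"odinger equation, whose mass is at most slightly above that of the ground state $Q$, converges weakly to $Q$ along a sequence of times, up to scaling and phase. The earlier proofs run through long time Strichartz estimates and frequency localized Morawetz estimates. We use instead exact virial identities in which the derivative is replaced by a finite difference, of dilations when $d=2,3$ and of translations when $d=1$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the focusing mass critical NLS
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=-|u|^{4/d}u,\\
u(0)=u_0\in L^2(\R^d),
\end{cases}
\qquad d=1,2,3.
\end{equation}
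When $d=1$, radial means even. Put $p=2+4/d$. The flow conserves the mass $\|u\|_2^2$ and, for $H^1$ data, the energy
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p .
\]
Its symmetries include phase rotation, translation, Galilean boosts, the time reversal $u\mapsto\bar u(-t)$, and the scaling $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$.

The ground state $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+4/d}$. We are interested in data with
\begin{equation}\label{mass}
\|Q\|_2\le\|u_0\|_2\le\|Q\|_2+\alpha,
\end{equation}
where $\alpha>0$ is a small constant depending only on $d$.

\subsection{Main results}
We give a new proof of the following two theorems of Fan \cite{Fan}.

\begin{thm}\label{main1}
Let $u$ be a radial solution of \eqref{nls} which satisfies \eqref{mass} and does not scatter forward, and let $(T^-,T^+)$ be its lifespan. Then there are $t_n\to T^+$, $\lambda_n>0$ and $\gamma_n\in\R$ such that
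\begin{equation}\label{conv}
e^{-i\gamma_n}\lambda_n^{d/2}u(t_n,\lambda_nx)\weak Q\quad\text{in }L^2.
\end{equation}
\end{thm}

\begin{thm}\label{main2}
If in addition $\|u_0\|_2=\|Q\|_2$, the convergence in \eqref{conv} is strong.
\end{thm}

The heart of the proof is a rigidity statement which puts no restriction on the mass.

\begin{definition}\label{family}
A nonempty set $\KK$ of radial $L^2$ functions is a \emph{compact family} if
\begin{enumerate}
\item $\KK$ is invariant under scaling, and every solution with data in $\KK$ stays in $\KK$ and scatters in neither time direction;
\item every sequence in $\KK$ has a subsequence which, after rescaling, converges in $L^2$ to an element of $\KK$.
\end{enumerate}
\end{definition}

\begin{thm}\label{rigid}
Every compact family contains a function $f\in H^1$ with $E(f)\le0$.
\end{thm}

\begin{rem}
Theorem \ref{rigid} is proved from the local theory and classical inequalities alone. To deduce Theorem \ref{main1} we quote four further results: scattering below the ground state, the profile decomposition, the variational characterization of $Q$, and the $H^1$ blow up theorem of Merle and Rapha\"el. All four are also quoted in \cite{Fan}. We use only their statements, which are given in Sections \ref{secprelim} and \ref{secmr}.
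\end{rem}

\subsection{Background}
Solutions with mass below that of $Q$ scatter. This is due to Killip, Tao, Visan and Zhang \cite{KTV,KVZ} for radial data in dimensions $d\ge2$, and to Dodson \cite{D15} in general. Slightly above the threshold, Merle and Rapha\"el \cite{MR04,MR05,MR06} showed that $Q$ is the universal blow up profile of $H^1$ solutions. Fan \cite{Fan} brought the convergence to $Q$, along a sequence of times, down to $L^2$. Dodson \cite{D20,D21} later removed the radial assumption, allowing for translations and Galilean boosts. We do not treat that extension.

The proofs in \cite{Fan,D20,D21} extract an almost periodic solution and then rerun the argument of \cite{D15}. They depend on the long time Strichartz estimates, proved separately for $d\ge3$, $d=1$ and $d=2$ in \cite{D12,D16a,D16b}. These estimates give extra regularity when the frequency scale decays quickly, and otherwise control the errors in a frequency localized Morawetz estimate. They also supply the regularity in the recent work of Kwak and Kwon \cite{KK} on self-similar blow up. For the defocusing equation in the plane, Wang \cite{Wang} has found another route to scattering, through a modified energy.

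We use no long time Strichartz estimate, and we never project the equation in frequency. For $d=2,3$ we replace the generator of dilations in the virial identity by a bounded function of it. The resulting functional is scale invariant, so the frequency scale of the solution never enters and there are no cases to distinguish. For $d=1$ we work with the two point function $u(x+y/2)\bar u(x-y/2)$, and all error terms are estimated at fixed time.

Several ideas are borrowed. Minimizing the mass over limit profiles comes from Duyckaerts, Kenig and Merle \cite{DKM} and is used in \cite{Fan}. Working with weak limits removes the double profile decomposition needed there. Bounded functions of the dilation generator appear as propagation observables in the work of Soffer \cite{Sof} and Liu and Soffer \cite{LS}. Identity \eqref{twobody} is a finite difference form of the interaction Morawetz identity of \cite{CGT,PV}, and is modelled on the linear $\dot H^{1/2}$ estimate for $|u|^2$ of Ozawa and Tsutsumi \cite{OT}. The use of increments with a cubic remainder follows the K\'arm\'an--Howarth relation of fluid mechanics, as in \cite{DR}. Finally, the two cases in dimension one are Dodson's, and \eqref{envelope} is a closed form substitute for the smoothing algorithm of \cite{D15}.

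\subsection{Notation}
We write $F(z)=|z|^{4/d}z$, $p'=p/(p-1)$, $\langle f,g\rangle=\int f\bar g$, and
\[
f^\lambda(x)=\lambda^{d/2}f(\lambda x),\qquad \|u\|_{S(I)}=\|u\|_{L^p(I\times\R^d)} .
\]
The norms $\|\cdot\|_r$ are taken in space. $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. When a compact family has been fixed, constants may depend on it, and in particular on its largest mass. Solutions are always maximal.

\section{Preliminary}\label{secprelim}

\subsection{Local well posedness}
For the following facts see \cite{Caz,KV}. The Strichartz estimates are
\[
\|e^{it\Delta}f\|_{S(\R)}\lesssim\|f\|_2,\qquad
\Big\|\int_0^te^{i(t-s)\Delta}G(s)\,ds\Big\|_{L^\infty_tL^2_x\cap S(\R)}\lesssim\|G\|_{L^{p'}_{t,x}}.
\]
Every $f\in L^2$ is the initial datum of a unique solution $u$, which belongs to $C(I;L^2)\cap S(I)$ for every compact interval $I$ in its lifespan $(T^-,T^+)$. We say that $u$ \emph{scatters forward} if $\|u\|_{S([0,T^+))}<\infty$, which forces $T^+=\infty$. Backward scattering is defined in the same way.

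There is $\eta_0>0$ such that, if $0\in I$ and $\|e^{it\Delta}f\|_{S(I)}\le\eta_0$, then $u$ exists on $I$ and $\|u\|_{S(I)}\le2\eta_0$. If $f_n\to f$ in $L^2$, the corresponding solutions converge to $u$ in $C(I;L^2)\cap S(I)$ for every compact $I\subset(T^-,T^+)$. Regularity in $H^1$ persists throughout the lifespan, and so does regularity in every $H^k$ when $d=1$.

We need two more linear tools. By local smoothing \cite{CS}, $e^{it\Delta}$ maps $L^2$ boundedly to $L^2_{t,\mathrm{loc}}H^{1/2}_{x,\mathrm{loc}}$. By the Christ--Kiselev lemma \cite{CK}, a bound from $L^r_t$ to $L^{\tilde r}_t$ for a Banach valued integral operator in time, with $r<\tilde r$, persists when the integral is restricted to $s<t$.

\subsection{Scattering below the mass of the ground state}

\begin{thm}[Dodson \cite{D15}]\label{dodson}
If $\|u_0\|_2<\|Q\|_2$, the solution of \eqref{nls} scatters in both time directions.
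\end{thm}

\subsection{Concentration compactness}
Let $\mathcal G$ be the group generated by scalings, phases, translations and the modulations $f\mapsto e^{ix\cdot\xi}f$. We use the following part of the linear and nonlinear profile decompositions \cite{MV,CaK,BV,Ker,TVZ}.

\begin{prop}\label{profile}
Let $f_n$ be bounded in $L^2$, with solutions $u_n$. Along a subsequence there are $\phi^j\in L^2$, $g_n^j\in\mathcal G$ and $t_n^j\in\R$, $j\ge1$, where for each $j$ either $t^j_n\equiv0$ or $t^j_n\to\pm\infty$, such that
\[
e^{-it_n^j\Delta}(g_n^j)^{-1}f_n\weak\phi^j,\qquad \sum_j\|\phi^j\|_2^2\le\liminf_n\|f_n\|_2^2 ,
\]
and the following holds. Let $v^j$ be the solution with $\|v^j(t_n^j)-e^{it_n^j\Delta}\phi^j\|_2\to0$. (It scatters forward if $t_n^j\to+\infty$ and backward if $t_n^j\to-\infty$.) If every $v^j$ scatters forward, then $u_n$ scatters forward for large $n$, and $\|u_n\|_{S([0,\infty))}$ is bounded. The same holds backward in time.
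\end{prop}

\subsection{Variational characterization of the ground state}

\begin{prop}[\cite{Wei,Kwong}]\label{var}
If $f\in H^1$, $\|f\|_2=\|Q\|_2$ and $E(f)\le0$, then $f=e^{i\gamma}Q^\lambda(\cdot-x_0)$ for some $\gamma$, $\lambda$ and $x_0$.
\end{prop}

\section{Solutions of non-positive energy}\label{secmr}

\begin{thm}[Merle--Rapha\"el]\label{mr}
Let $\alpha$ be small, and let $f\in H^1$ be radial with $\|Q\|_2<\|f\|_2\le\|Q\|_2+\alpha$ and $E(f)\le0$. Then the lifespan of the solution $v$ with data $f$ has a finite endpoint $T$, and there are $\lambda(t)$, $x(t)$, $\gamma(t)$ such that
\[
e^{i\gamma(t)}\lambda(t)^{d/2}v\big(t,\lambda(t)x+x(t)\big)\to Q\quad\text{in }L^2_{\mathrm{loc}}\text{ as }t\to T .
\]
\end{thm}

Finite time blow up is proved in \cite{MR05,MR03} for $E<0$ and in \cite[Theorem 3]{MR06} for $E=0$. The convergence is the main theorem of \cite{MR04}. These papers rely on a spectral property, which is proved in \cite{MR05} for $d=1$ and, with computer assistance, in \cite{FMR} for $d=2,3$. The proof in \cite{Fan} has the same dependence.

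\section{An overview of the proof}\label{secoverview}

\subsection{Step 1: The weak limit set}
Let $u$ be as in Theorem \ref{main1}. Let $\Omega$ be the set of all weak limits of sequences $e^{i\gamma_n}u(t_n)^{\lambda_n}$ with $t_n\to T^+$. Our goal is to show that $Q\in\Omega$.

The set $\Omega$ consists of radial functions of norm at most $\|Q\|_2+\alpha$, and is invariant under scaling and phase. It is weakly closed, because the weak topology is metrizable on bounded sets. Put
\[
\Omega_*=\{f\in\Omega:\|f\|_2\ge\|Q\|_2\}.
\]

\begin{lem}\label{limitset}
The set $\Omega_*$ is invariant under the flow and contains a compact family.
\end{lem}

The proof is in Section \ref{seclimit}. The next three steps prove Theorem \ref{rigid}.

\subsection{Step 2: Unit intervals}
Fix a compact family $\KK$. A \emph{unit interval} of a solution $u$ in $\KK$ is a compact interval $J$ with $\|u\|_{S(J)}=1$. The lifespan of $u$ is tiled by consecutive unit intervals $J_j$, $j\in\mathbb Z$.

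Let $\VV$ be the set of solutions in $\KK$ for which $[0,1]$ is a unit interval. Any unit interval can be brought to $[0,1]$ by a time translation and a scaling. These operations preserve $\iint|\nabla u|^2\,dx\,dt$.

\begin{lem}\label{unit}
\textup{(i)} $\VV$ is compact in $C([0,1];L^2)\cap S([0,1])$, and adjacent unit intervals have comparable lengths.

\textup{(ii)} Suppose that $v_n\in\VV$, that $G_n-\nabla v_n\to0$ in distributions on $(0,1)\times\R^d$, and that
\[
\limsup_n\int_0^1\|G_n\|_2^2\,dt\le\frac2p .
\]
Then $\KK$ contains some $f\in H^1$ with $E(f)\le0$.
\end{lem}

\begin{proof}
(i) Let $v_n\in\VV$. Along a subsequence, $v_n(0)^{\lambda_n}\to f\in\KK$. If $v$ is the solution with data $f$, then $\|v\|_{S([0,t])}$ increases strictly from $0$ to $\infty$. By continuous dependence, the lengths of the first two unit intervals of the solution with data $v_n(0)^{\lambda_n}$ converge to those of $v$. The first length is $\lambda_n^{-2}$, so $\lambda_n$ has a positive finite limit. Both claims follow.

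(ii) Along a subsequence $v_n\to v\in\VV$, and $G_n\weak\nabla v$ in $L^2_{t,x}$. Hence $v(t)\in H^1$ for almost every $t$, and $\int_0^1E(v(t))\,dt\le\frac1p-\frac1p=0$.
\end{proof}

\subsection{Step 3: Dimensions two and three}

\begin{lem}\label{high}
If $d=2,3$, there are $v_n$ and $G_n$ as in Lemma \ref{unit}\textup{(ii)}.
\end{lem}

We prove this in Section \ref{sechigh}, by applying one virial identity on one long time interval.

\subsection{Step 4: Dimension one}
Here radial symmetry gives no decay, and we keep track of the scale. Let $u$ be a solution in $\KK$, with $J_0$ starting at $t=0$, and let $N_j$ be the power of $2$ with $N_j\le|J_j|^{-1/2}<2N_j$. Then $N_{j+1}\sim N_j$. We may assume that
\begin{equation}\label{bounded}
N_j\le1\quad\text{for all }j\ge0.
\end{equation}
Indeed, if $(N_j)_{j\ge0}$ is bounded we rescale. Otherwise choose $j_n\to\infty$ with $|J_{j_n}|=\min_{0\le j\le j_n}|J_j|$, bring $J_{j_n}$ to $[0,1]$, and pass to a limit $v\in\VV$. By continuous dependence, the consecutive unit intervals of $v$ preceding $[0,1]$ have length at least $1$. We then take $u(t)=\bar v(-t)$ and replace $\KK$ by its complex conjugate.

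\begin{lem}[Fast cascade]\label{cascade}
If $\sum_{j\ge0}N_j<\infty$, then $u(0)\in H^1$ and $E(u(0))\le0$.
\end{lem}

\begin{lem}[Quasisoliton]\label{quasi}
If $\sum_{j\ge0}N_j=\infty$, then $\KK$ contains some $f\in H^1$ with $E(f)\le0$.
\end{lem}

Both are deduced from a single estimate in Section \ref{secone}. Theorem \ref{rigid} follows from Lemmas \ref{unit}, \ref{high}, \ref{cascade} and \ref{quasi}.

\subsection{Step 5: Conclusion}
Steps 1--4 put an $H^1$ function of non-positive energy in $\Omega_*$. Either it is $Q$ up to symmetries, or its orbit has $Q$ as a weak limit by Theorem \ref{mr}. The details are in Section \ref{secend}.

\section{Proof of Lemma \ref{limitset}}\label{seclimit}

In the three lemmas below, $f_n$ is radial, $\|f_n\|_2\le\|Q\|_2+\alpha$, and $u_n$ is the solution with data $f_n$. We take $\alpha$ so small that $(\|Q\|_2+\alpha)^2<2\|Q\|_2^2$.

\begin{lem}\label{center}
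If $e^{-ix\cdot\xi_n}f_n(x+x_n)\weak\phi$ and $\|\phi\|_2\ge\|Q\|_2$, then $x_n$ and $\xi_n$ are bounded.
\end{lem}

\begin{proof}
Put $\phi_n(x)=e^{i(x-x_n)\cdot\xi_n}\phi(x-x_n)$. Since $f_n$ is even, its inner products with $\phi_n$ and with $\phi_n(-\,\cdot)$ both tend to $\|\phi\|_2^2$. If $|x_n|+|\xi_n|\to\infty$ along a subsequence, these two functions are asymptotically orthogonal. Bessel's inequality then gives $\limsup\|f_n\|_2^2\ge2\|Q\|_2^2$, a contradiction.
\end{proof}

\begin{lem}\label{bubble}
Suppose that the $S$ norms of $u_n$ on the forward and on the backward half of its lifespan both tend to infinity, the value $\infty$ being allowed. Then, along a subsequence, $f_n^{\lambda_n}\weak f$ for some $\lambda_n$, with $\|f\|_2\ge\|Q\|_2$.
\end{lem}

\begin{proof}
Apply Proposition \ref{profile}. At most one profile has norm at least $\|Q\|_2$, and by Theorem \ref{dodson} all the others scatter in both directions. So such a profile exists and scatters in neither direction, which forces $t_n^j\equiv0$ for it. Rescale $f_n$ to remove the scaling from $g_n^j$. By Lemma \ref{center}, the remaining parameters converge along a subsequence.
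\end{proof}

\begin{lem}\label{weakflow}
Suppose that $f_n\weak f$ with $\|f\|_2\ge\|Q\|_2$, and let $v$ be the solution with data $f$. Let $I\ni0$ be an interval, possibly unbounded, with $\|v\|_{S(I)}<\infty$. Then for large $n$ the solutions $u_n$ exist on $I$ and are bounded in $S(I)$, and $u_n(t)\weak v(t)$ for every $t\in I$.
\end{lem}

\begin{proof}
Cut $I$ into finitely many intervals on which $v$ has small $S$ norm. By conservation of mass, the conclusion on one of them gives the hypothesis on the next. So we may assume $\|e^{it\Delta}f\|_{S(I)}\le\eta_0/2$. Since
\[
\limsup_n\|f_n-f\|_2^2\le(\|Q\|_2+\alpha)^2-\|Q\|_2^2
\]
is small, $\|e^{it\Delta}f_n\|_{S(I)}\le\eta_0$ for large $n$. Hence $\|u_n\|_{S(I)}\le2\eta_0$.

By local smoothing, the dual Strichartz estimate and the Christ--Kiselev lemma, $u_n$ is bounded in $L^2_{t,\mathrm{loc}}H^{1/2}_{x,\mathrm{loc}}$. The equation bounds $\partial_tu_n$ in $L^\infty_tH^{-2}_x+L^{p'}_{t,x}$. By the Aubin--Lions lemma, every subsequence has a further subsequence converging almost everywhere, to some $\tilde v\in S(I)$. Then $F(u_n)\weak F(\tilde v)$ in $L^{p'}_{t,x}$, so Duhamel's formula passes to the weak limit at every time. By uniqueness, $\tilde v=v$.
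\end{proof}

\begin{proof}[Proof of Lemma \ref{limitset}]
By Lemma \ref{bubble}, applied to $u(t_n)$ with any $t_n\to T^+$, the set $\Omega_*$ is not empty. Let $f\in\Omega_*$ be the weak limit of $e^{i\gamma_n}u(t_n)^{\lambda_n}$, and let $v$ be the solution with data $f$. Apply Lemma \ref{weakflow} to
\[
u_n(s)=e^{i\gamma_n}u(t_n+\lambda_n^2s)^{\lambda_n}.
\]
Since $\|u\|_{S([t_n,T^+))}=\infty$ and $\|u\|_{S([0,t_n])}\to\infty$, the solution $v$ scatters in neither direction. For $s$ in its lifespan, $u_n(s)\weak v(s)$. Moreover the $S$ norm of $u$ between $t_n$ and $t_n+\lambda_n^2s$ is bounded, so $t_n+\lambda_n^2s\to T^+$. Thus $v(s)\in\Omega_*$.

Let $m=\inf_{f\in\Omega_*}\|f\|_2$, and take any $f_n\in\Omega_*$ with $\|f_n\|_2\to m$. By Lemma \ref{bubble}, along a subsequence $f_n^{\lambda_n}\weak f$ with $\|f\|_2\ge\|Q\|_2$. Since $\Omega$ is weakly closed, $f\in\Omega_*$. Hence $\|f\|_2\ge m$ and the convergence is strong. This shows that $\{f\in\Omega_*:\|f\|_2=m\}$ is a compact family.
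\end{proof}

\section{Proof of Lemma \ref{high}}\label{sechigh}

Let $d=2,3$, let $u$ be a solution in $\KK$, and let $R$ be large. In this section $o(\cdot)$ refers to the limit $R\to\infty$, uniformly in time.

\subsection{Averages over dilations}
The unitary group $D_\tau f=f^{e^\tau}$ has the skew-adjoint generator $\Lambda=x\cdot\nabla+d/2$, and $\nabla D_\tau=e^\tau D_\tau\nabla$. Put
\[
\HH f(x)=R\int_0^\infty e^{-R\tau}f(e^{-\tau}x)\,d\tau,\qquad w=\HH u,\qquad q=u-w .
\]
The operator $\HH=(1+R^{-1}x\cdot\nabla)^{-1}$ is uniformly bounded on Lebesgue spaces, commutes with scaling, and tends strongly to the identity on $L^2$. By compactness and radial symmetry,
\begin{equation}\label{q}
\|q\|_2=o(1),\qquad Rq=x\cdot\nabla w,\qquad R\big\|q/|x|\big\|_2=\|\nabla w\|_2 .
\end{equation}
With $R'=R+1-d/2$, the relation $\nabla\Lambda=(\Lambda+1)\nabla$ gives
\begin{equation}\label{gradH}
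\nabla\HH=R(R'+\Lambda)^{-1}\nabla,\qquad \nabla\HH^*=R(R'-2-\Lambda)^{-1}\nabla .
\end{equation}

Our substitute for $\Lambda$ is
\[
\Lambda_R=\int_0^\infty k(\tau)(D_\tau-D_{-\tau})\,d\tau,\qquad k(\tau)=c_R\frac{e^{-R'\tau}}{2\sinh\tau}.
\]
Writing $D_\tau-D_{-\tau}=\Lambda\int_{-\tau}^\tau D_\sigma\,d\sigma$, we find $\Lambda_R=\Lambda\Av$, where
\[
\Av f(x)=\int_\R\kappa(\sigma)f(e^\sigma x)\,d\sigma,\qquad \kappa(\sigma)=e^{d\sigma/2}\int_{|\sigma|}^\infty k(\tau)\,d\tau .
\]
We choose $c_R$ so that $\int\kappa=1$. Then $c_R=(1+o(1))R$, and
\begin{equation}\label{kappa}
0\le\kappa(\sigma)\lesssim R\,e^{-R|\sigma|/2}\log\Big(2+\frac1{R|\sigma|}\Big).
\end{equation}

\begin{lem}\label{ops}
Let $W=\Av u$, and let $\XX$ be one of $L^2$, $L^p$, $L^2(|x|^{-2}dx)$. Then $\Lambda_R$ is bounded on $\XX$ with norm $O(R)$, and
\begin{gather}
\|x\cdot\nabla W\|_\XX+R\|u-W\|_\XX\lesssim R\|q\|_\XX,\label{W1}\\
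\sup_x|x|^{d/2}|W(x)|=o(R^{1/2}).\label{W2}
\end{gather}
\end{lem}

\begin{proof}
Use the variable $\log|x|$ on each ray, and absorb the weight of $\XX$ into the function. Then $\Lambda_R$ becomes a convolution on $L^2(\R)$ or $L^p(\R)$, with kernel $\sgn(\tau)k(|\tau|)e^{b\tau}$ up to reflection, where $|b|\le1$. This kernel differs from $\frac{c_R}{2\tau}\mathbf 1_{|\tau|<1/R}$ by a function of $L^1$ norm $O(R)$. The first claim follows from the boundedness of the truncated Hilbert transform.

By \eqref{kappa}, $\Av$ is uniformly bounded on $\XX$. Since $u=w+q$,
\[
x\cdot\nabla W=R\Av q+\big(\Lambda_R-\tfrac d2\Av\big)q,\qquad u-W=(q-\Av q)+(w-\Av w).
\]
For the last term we use $w(e^\sigma x)-w(x)=R\int_0^\sigma q(e^{\sigma'}x)\,d\sigma'$, Minkowski's inequality and \eqref{kappa}. This proves \eqref{W1}.

For radial $f$, Cauchy--Schwarz in $\sigma$ gives $|x|^{d/2}|\Av f(x)|\lesssim R^{1/2}\|f\|_2$. For $f\in C_c^\infty$ the left side is bounded independently of $R$. Its supremum over $x$ is scale invariant, so \eqref{W2} follows by compactness.
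\end{proof}

\subsection{The virial estimate}
For an $H^1$ solution,
\[
\frac d{dt}\im\langle D_\tau u,u\rangle=2\sinh\tau\,\re\langle D_\tau\nabla u,\nabla u\rangle-\re\langle(D_\tau-D_{-\tau})u,F(u)\rangle .
\]
We integrate against $k(\tau)\,d\tau$. By skew-adjointness of $\Lambda$,
\[
\int_0^\infty e^{-R'\tau}\re\langle D_\tau g,g\rangle\,d\tau=\re\langle(R'+\Lambda)^{-1}g,g\rangle=R'\|(R'+\Lambda)^{-1}g\|_2^2 .
\]
Taking $g=\nabla u$ and using \eqref{gradH}, we obtain on any compact interval $I$
\begin{equation}\label{virial}
\frac{c_RR'}{R^2}\int_I\|\nabla w\|_2^2\,dt=\frac12\im\langle\Lambda_Ru,u\rangle\Big|_{\partial I}+\int_I\re\langle\Lambda_Ru,F(u)\rangle\,dt .
\end{equation}
The right side is continuous on $C(I;L^2)\cap S(I)$. By approximation, \eqref{virial} holds with $\le$ for our $L^2$ solution. In particular its left side is finite.

We have $\Lambda_Ru=x\cdot\nabla W+\frac d2W$. By \eqref{W1} and \eqref{q}, the boundary term is $o(R)$. For the last term, use $\re\langle x\cdot\nabla W,F(W)\rangle=-\frac dp\|W\|_p^p$ to write
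\[
\re\langle\Lambda_Ru,F(u)\rangle=\frac d2\re\langle W,F(u)\rangle-\frac dp\|W\|_p^p+\re\langle x\cdot\nabla W,F(u)-F(W)\rangle .
\]
Since $\frac d2-\frac dp=\frac2p$, by \eqref{W1} and Young's inequality the first two terms add up to at most
\[
\tfrac2p\|u\|_p^p+C\|u\|_p^{p-1}\|q\|_p\le\big(\tfrac2p+o(1)\big)\|u\|_p^p+R\|q\|_p^p .
\]
Because $d\ge2$, \eqref{W2} gives $|W|^{4/d}\le o(R)|x|^{-2}$. So by \eqref{W1} and \eqref{q} the third term is at most
\[
C\int|x\cdot\nabla W|\,|u-W|\big(|W|^{4/d}+|u-W|^{4/d}\big)\,dx\le o(1)\|\nabla w\|_2^2+CR\|q\|_p^p .
\]
As $c_RR'/R^2\to1$, we conclude that
\begin{equation}\label{V}
\int_I\|\nabla w\|_2^2\,dt\le\Big(\frac2p+o(1)\Big)\|u\|_{S(I)}^p+CR\|q\|_{S(I)}^p+o(R).
\end{equation}

\subsection{A Strichartz estimate for $q$}
Identity \eqref{virial} also holds for free solutions, without its last term. By \eqref{gradH} and the spectral theorem, $\|\nabla\HH^*f\|_2\sim\|\nabla\HH f\|_2$. Hence
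\[
\int_\R\|\nabla\HH^*e^{it\Delta}f\|_2^2\,dt\lesssim R\|f\|_2^2 .
\]
By duality, the Strichartz estimate and the Christ--Kiselev lemma,
\begin{equation}\label{kato}
\Big\|\int_0^te^{i(t-s)\Delta}\HH\dv g(s)\,ds\Big\|_{S(\R)}\lesssim R^{1/2}\|g\|_{L^2_{t,x}} .
\end{equation}

Split $F(u)=F_1+F_2$ according to whether $|w|\ge|q|$ or not. Then $|F_1|\lesssim|w|^{p-1}$ and $|F_2|\lesssim|q|^{p-1}$. The radial Sobolev inequality $|x|^{d-1}|w|^2\lesssim\|w\|_2\|\nabla w\|_2$ gives
\[
\|xF_1\|_2^2\lesssim\int|x|^2|w|^{2+8/d}\,dx\lesssim
\begin{cases}
\|\nabla w\|_2^2\,\|w\|_2^2,&d=2,\\
\|\nabla w\|_2\,\|w\|_{8/3}^{8/3},&d=3 .
\end{cases}
\]
With the Gagliardo--Nirenberg inequality when $d=3$, we get $\|xF_1\|_2\lesssim\|\nabla w\|_2$ in both cases.

From $\Delta(x\cdot\nabla)=(x\cdot\nabla+2)\Delta$ we have $\HH\Delta u=\Delta w+\frac2R\HH\Delta w$. Also $1-\HH=\frac1R\HH\,x\cdot\nabla$. Therefore
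\begin{align*}
(i\partial_t+\Delta)q&=-(1-\HH)F(u)+\frac2R\HH\Delta w\\
&=\frac1R\HH\dv(2\nabla w-xF_1)+\frac dR\HH F_1-(1-\HH)F_2 .
\end{align*}
We apply \eqref{kato} to the first term and the Strichartz estimate to the other two. For $I=[0,t]$ this gives
\begin{equation}\label{S}
\|q\|_{S(I)}\lesssim o(1)+\Big(\frac1R\int_I\|\nabla w\|_2^2\,dt\Big)^{1/2}+\frac1R\|u\|_{S(I)}^{p-1}+\|q\|_{S(I)}^{p-1}.
\end{equation}

\subsection{Conclusion}
Fix a small $\beta>0$, and let $I=[0,T]$ consist of $\lceil\beta R\rceil$ consecutive unit intervals. By \eqref{V} and \eqref{S}, the continuous function $b(t)=\|q\|_{S([0,t])}$ satisfies
\[
b\lesssim\beta^{1/2}+o(1)+b^{p/2}+b^{p-1}\quad\text{on }I,\qquad b(0)=0 .
\]
Since $p>2$, it follows that $b(T)\lesssim\beta^{1/2}$ once $R$ is large in terms of $\beta$. Inserting this in \eqref{V}, we find a unit interval $J\subset I$ with
\[
\int_J\|\nabla w\|_2^2\,dt\le\frac2p+C\beta^{p/2-1}+o(1).
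\]
Bring $J$ to $[0,1]$, obtaining $v\in\VV$, and put $G=\nabla\HH v$. Now let $\beta\to0$, with $R\to\infty$ fast enough. By \eqref{q}, $G-\nabla v\to0$ in distributions. This proves Lemma \ref{high}.\qed

\section{Proof of Lemmas \ref{cascade} and \ref{quasi}}\label{secone}

Let $d=1$, and let $u$ satisfy \eqref{bounded}. Then $u$ exists on $[0,\infty)$. Put $N(t)=N_j$ on $J_j$, so that $\int_{J_j}N^3\,dt\sim N_j$.

\subsection{The two point function}
For $y>0$ write $f_\pm(x)=f(x\pm y/2)$ and $\delta_yf=f_+-f_-$. Put
\[
\rho=|u|^2,\qquad\Sigma=\rho_++\rho_-,\qquad\Gamma=u_+\bar u_- .
\]
Since $\delta_y(\rho^2)=\Sigma\,\delta_y\rho$, equation \eqref{nls} gives
\begin{equation}\label{gamma}
\partial_t\Gamma=2i\,\partial_x\partial_y\Gamma+i\,\Sigma\,\delta_y\rho\,\Gamma .
\end{equation}
We also have
\begin{equation}\label{reim}
\re\Gamma=\tfrac12\Sigma-\tfrac12|\delta_yu|^2,\qquad|\im\Gamma|\le|u_-|\,|\delta_yu| .
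\end{equation}
For a parameter $h>0$, set
\[
\epsilon(t)=\sup_{0<y\le h}\|\delta_yu(t)\|_2,\qquad\epsilon_I=\sup_{t\in I}\epsilon(t),\qquad
\EE_y(t)=\int|\delta_y\rho|\,\Sigma^{3/2}\,|\delta_yu|\,dx .
\]
By Lemma \ref{unit}(i), the functions $u(t)^{1/N(t)}$ lie in a compact subset of $L^2$. Hence there is a nondecreasing function $\omega$ with $\omega(0+)=0$, and for each $\eta>0$ a constant $C_\eta$, such that
\begin{equation}\label{compact}
\epsilon(t)\le\omega(hN(t))\le\omega(h),\qquad\int\max(\rho-C_\eta N,0)\,dx\le\eta .
\end{equation}

All the errors below are controlled by the next lemma.

\begin{lem}\label{flux}
There are $h_0,C>0$ such that, for $0<y\le h\le h_0$ and every compact interval $I\subset[0,\infty)$,
\[
\int_I\EE_y\,dt\le\frac14\epsilon_I^2+C\epsilon_I\,h\int_IN^3\,dt .
\]
\end{lem}

\begin{proof}
Both sides are continuous on $C(I;L^2)\cap S(I)$, and \eqref{compact} survives small perturbations in $C(I;L^2)$ after doubling the bounds. So we may compute with a smooth solution close to $u$.

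\emph{Step 1: bounds at fixed time.} Let $\rho_h$ be the average of $\rho$ over $[x-h,x+h]$, and put
\[
Z=\int_0^h\|\delta_y\rho\|_2^2\,\frac{dy}{y^2}\sim\int\min(|\xi|,h\xi^2)\,|\hat\rho(\xi)|^2\,d\xi,\qquad Y=h\|\rho_h\|_\infty^3+\epsilon Z .
\]
Let $g$ be $\rho-\rho_h$, or $\delta_y\rho$ with $y\le h$. Then $\|g\|_1\lesssim\epsilon$, and by Plancherel
\[
\|g\|_{\dot H^{1/2}}^2+h^{-1}\|g\|_2^2+h\|\partial_x\rho_h\|_2^2\lesssim Z .
\]
The Gagliardo--Nirenberg inequality $\|g\|_r^r\lesssim\|g\|_1\|g\|_{\dot H^{1/2}}^{r-1}$ gives $\|g\|_3^3\lesssim\epsilon Z$ and $\|g\|_5^5\lesssim\epsilon Z^2$. Moreover $h\|\rho_h\|_\infty\le\|\delta_{2h}\rho\|_1\lesssim\epsilon\lesssim1$. Splitting $\rho=\rho_h+(\rho-\rho_h)$ and using H\"older's inequality, we get
\begin{equation}\label{fixed}
h\int\rho^3\rho_h\,dx\lesssim Y,\qquad\int|\delta_y\rho|^2\,\Sigma^3\,dx\lesssim hZ\|\rho_h\|_\infty^3+\epsilon Z^2=ZY .
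\end{equation}
In particular $\EE_y\lesssim\epsilon\sqrt{ZY}$.

Compare $\rho_h$ with its average over an interval of length $\ell$. By \eqref{compact},
\[
\|\rho_h\|_\infty\le C_\eta N+\eta/\ell+\ell^{1/2}\|\partial_x\rho_h\|_2 .
\]
Optimizing in $\ell$ gives $h\|\rho_h\|_\infty^3\lesssim\eta Z+C_\eta hN^3$. Since $\epsilon\le\omega(h)$, it follows that for every $\eta>0$, if $h$ is small in terms of $\eta$,
\begin{equation}\label{ZY}
\sqrt{ZY}\le\eta Z+C_\eta hN^3 .
\end{equation}

\emph{Step 2: an interaction identity.} Put
\[
m(x)=\int\sgn(x-x')\,\Gamma(x')\,dx',\qquad\Phi_y=\im\int\Gamma\,\bar m\,dx .
\]
Then $|m|\lesssim1$, $\partial_xm=2\Gamma$, and $\int|\Gamma|^2=\|\rho\|_2^2-\frac12\|\delta_y\rho\|_2^2$. By antisymmetry, $\frac d{dt}\Phi_y=2\im\int\partial_t\Gamma\,\bar m$. So \eqref{gamma} and an integration by parts give
\begin{equation}\label{twobody}
\frac d{dt}\Phi_y=2\,\partial_y\|\delta_y\rho\|_2^2+2\re\int\Sigma\,\delta_y\rho\,\Gamma\,\bar m\,dx .
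\end{equation}
Let $\Phi=\int_0^h(\frac1y-\frac1h)\Phi_y\,dy$. We integrate by parts in $y$ in the first term of \eqref{twobody}, and apply Cauchy--Schwarz and \eqref{fixed} to the second:
\begin{equation}\label{Phidot}
\Big|\frac{d\Phi}{dt}-2Z\Big|\lesssim Z^{1/2}\Big(\int_0^h\!\!\int\Sigma^2\rho_+\rho_-\,dx\,dy\Big)^{1/2}\lesssim Z^{1/2}\Big(h\int\rho^3\rho_h\,dx\Big)^{1/2}\lesssim\sqrt{ZY}.
\end{equation}

\emph{Step 3: the bound $|\Phi|\lesssim\epsilon$.} Put $U_y(x,x')=u(x+y)u(x'-y)$. After a change of variables,
\[
\Phi_y=\im\iint\sgn(x-x'+y)\,U_y\,\overline{U_0}\,dx\,dx' .
\]
First replace $\sgn(x-x'+y)$ by $\sgn(x-x')$. Exchanging $x$ and $x'$ then allows us to replace $U_y$ by $\frac12(U_y-U_{-y})$. The integral in $y$ is the Fourier multiplier
\[
i\int_0^h\Big(\frac1y-\frac1h\Big)\sin\big(y(\xi-\xi')\big)\,dy=O\big(\min(h|\xi|,1)+\min(h|\xi'|,1)\big)
\]
applied to $U_0$. Since $\|\min(h|\xi|,1)\hat u\|_2\lesssim\epsilon$, this part of $\Phi$ is $O(\epsilon)$.

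The two signs differ only when $z=x'-x$ lies in $(0,y)$. Let $\theta(z)^2=\int\rho(x)\rho(x+z)\,dx$. By Cauchy--Schwarz in $x$, the substitution $z'=2y-z$ and Hilbert's inequality, the remaining part of $\Phi$ is bounded by a constant times
\[
\int_0^h\!\!\int_0^y\theta(z)\,\theta(2y-z)\,dz\,\frac{dy}y\le\int_0^{2h}\!\!\int_0^{2h}\frac{\theta(z)\theta(z')}{z+z'}\,dz\,dz'\lesssim\int_0^{2h}\theta^2\,dz\lesssim h\|\rho_h\|_\infty\lesssim\epsilon .
\]

\emph{Step 4: conclusion.} Integrate \eqref{Phidot} over $I$, and use Step 3 and \eqref{ZY} with a small fixed $\eta$. This gives
\[
\int_IZ\,dt\lesssim\epsilon_I+h\int_IN^3\,dt .
\]
Using $\EE_y\lesssim\epsilon\sqrt{ZY}$ and \eqref{ZY} once more, we get $\int_I\EE_y\,dt\lesssim\epsilon_I\big(\eta\epsilon_I+C_\eta h\int_IN^3\,dt\big)$. A small $\eta$ gives the lemma.
\end{proof}

The two identities used below involve only terms that are continuous on $C(I;L^2)\cap S(I)$. They therefore hold for $u$ itself, in integrated form.

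\subsection{Proof of Lemma \ref{cascade}}
By \eqref{gamma} and \eqref{reim},
\[
\Big|\frac d{dt}\|\delta_yu\|_2^2\Big|=2\Big|\int\Sigma\,\delta_y\rho\,\im\Gamma\,dx\Big|\le2\EE_y .
\]
Fix $t_0\ge0$ and $h\le h_0$, and let $\epsilon_*=\sup_{t\ge t_0}\epsilon(t)$. Since $N(t)\to0$, \eqref{compact} shows that $\epsilon(t)\to0$ as $t\to\infty$. Integrating from infinity and using Lemma \ref{flux}, we get
\[
\epsilon_*^2\le\frac12\epsilon_*^2+C\epsilon_*h\int_{t_0}^\infty N^3\,dt .
\]
Divide by $\epsilon_*h$ and let $h\to0$. Then $u(t_0)\in H^1$ and $\|\partial_xu(t_0)\|_2\lesssim\int_{t_0}^\infty N^3\,dt$. The right side tends to zero as $t_0\to\infty$, so $E(u(0))\le0$ by conservation of energy.\qed

\subsection{Proof of Lemma \ref{quasi}}
Suppose that $\KK$ contains no such $f$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. By Lemma \ref{unit}(ii) there is $c>0$ such that
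\begin{equation}\label{coercive}
\int_0^1\Big\|\chi(\mu x)\frac{\delta_yv}y\Big\|_2^2\,dt\ge\frac13+c\qquad\text{for all }v\in\VV\text{ and }0<\mu,y\le c .
\end{equation}

\emph{Step 1: the virial identity.} For a locally Lipschitz function $\mu(t)>0$, put
\begin{gather*}
a(t,x)=\int_0^{\mu(t)x}\chi^2,\qquad
\Psi=\frac3{h^3}\int_0^h(h-y)\int a\,\im\Gamma\,dx\,dy,\\
\DD=\frac3{h^3}\int_0^h\|\chi(\mu x)\delta_yu\|_2^2\,dy .
\end{gather*}
Then $|\Psi|\lesssim\epsilon/h$. By \eqref{gamma}, \eqref{reim} and integration by parts in $x$ and $y$,
\begin{multline*}
\frac{d\Psi}{dt}=\mu\DD-\frac3{h^3}\int_0^h\!\!\int a_x(\Sigma-2\rho)\,dx\,dy\\
+\frac3{h^3}\int_0^h(h-y)\int\big(a\,\Sigma\,\delta_y\rho\,\re\Gamma+a_t\im\Gamma\big)\,dx\,dy .
\end{multline*}
The second term is $O(\mu^3)$, as we see by moving the second difference onto $a_x$. For the nonlinear term we use the pointwise identity
\[
\Sigma\,\delta_y\rho\,\re\Gamma=\tfrac23\delta_y(\rho^3)-\tfrac16(\delta_y\rho)^3-\tfrac12\Sigma\,\delta_y\rho\,|\delta_yu|^2 .
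\]
Its last two terms are $O(|\delta_y\rho|\,\Sigma^{3/2}|\delta_yu|)$. Since $0\le\delta_ya\le\mu y$, its first term contributes at least $-\frac13\mu\|u\|_6^6$. Thus
\begin{equation}\label{Psidot}
\frac{d\Psi}{dt}\ge\mu\Big(\DD-\frac13\|u\|_6^6\Big)-C\mu^3-\frac C{h^2}\int_0^h\EE_y\,dy-\mathcal R ,
\end{equation}
where $\mathcal R$ is the absolute value of the term containing $a_t$. It vanishes where $\mu'=0$. In general $|a_t|\le2|\mu'|\chi(\mu x)^2/\mu$, so \eqref{reim} gives
\begin{equation}\label{Rbound}
\mathcal R\le\mu\DD+C(\mu')^2/\mu^3 .
\end{equation}

\emph{Step 2: a scale that rarely changes.} For a large integer $L$, put
\begin{equation}\label{envelope}
\tilde N_j=\max\big\{\min(N_i,\dots,N_{i+L}):\ i\ge0,\ i\le j\le i+L\big\}.
\end{equation}
Then $C^{-L}N_j\le\tilde N_j\le N_j$. Call $j$ \emph{bad} if $\tilde N_{j+1}\ne\tilde N_j$, and \emph{good} otherwise.

If $\tilde N_j>\tilde N_{j+1}$, an optimal window $[i,i+L]$ for $j$ must end at $j$. Shifting it by one step gives $\tilde N_{j+1}\ge\min(\tilde N_j,N_{j+1})$, so $\tilde N_{j+1}=N_{j+1}$. In the same way, $\tilde N_j<\tilde N_{j+1}$ implies $\tilde N_j=N_j$. Hence $\tilde N_j\sim\tilde N_{j+1}\sim N_j$ for bad $j$, with constants independent of $L$.

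For dyadic $\nu\le1$, the set $\{j:\tilde N_j\ge\nu\}$ is a union of maximal blocks of more than $L$ consecutive integers. At most $1+L^{-1}\#\{j<n:\tilde N_j\ge\nu\}$ of these blocks meet $[0,n]$. If $j$ is bad and $\nu=\max(\tilde N_j,\tilde N_{j+1})$, the pair $(j,j+1)$ straddles an end of such a block. Summing over $\nu$, we obtain
\begin{equation}\label{bad}
\sum_{j<n,\ j\text{ bad}}N_j\lesssim1+\frac{s_n}L,\qquad\text{where }s_n=\sum_{0\le j<n}\tilde N_j .
\end{equation}

\emph{Step 3: conclusion.} Fix a large $R$. Let $\mu$ be continuous, affine on each $J_j$, and equal to $\tilde N_j/R$ at the left endpoint of $J_j$. Take
\[
I=J_0\cup\dots\cup J_{n-1},\qquad h=(N_0+\dots+N_{n-1})^{-1}.
\]
As $n\to\infty$ we have $h\to0$ and $s_n\to\infty$. Moreover $h\int_IN^3\,dt\lesssim1$ and $h^{-1}\le C^Ls_n$. We integrate the right side of \eqref{Psidot} over each $J_j$, leaving aside the term with $\EE_y$.

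If $j$ is good, then $\mu=\tilde N_j/R$ on $J_j$ and $\mathcal R=0$. The quantity $\DD$ is the average of $\|\chi(\mu x)\delta_yu/y\|_2^2$ for the probability measure $3y^2h^{-3}dy$ on $(0,h)$. After rescaling, \eqref{coercive} gives $\int_{J_j}\DD\,dt\ge\frac13+c$, provided $R$ and $n$ are large. Also $\int_{J_j}\mu^3\,dt\le\tilde N_j/R^3$. So for large $R$ the interval $J_j$ contributes at least $c\tilde N_j/(2R)$.

If $j$ is bad, then $\mu\sim N_j/R$ and $|\mu'|\lesssim N_j^3/R$ on $J_j$. By \eqref{Rbound}, the interval $J_j$ contributes at least $-CRN_j$.

By Lemma \ref{flux}, the term with $\EE_y$ contributes $O(\epsilon_I/h)$ in total, and so do the values of $\Psi$ at the ends of $I$. With \eqref{bad} and \eqref{compact} we arrive at
\[
\frac c{2R}\,s_n\lesssim R\Big(1+\frac{s_n}L\Big)+\omega(h)\,C^Ls_n .
\]
Divide by $s_n$ and let $n\to\infty$. Then $cL\lesssim R^2$, which is false for large $L$.\qed

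\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{secend}

By Lemma \ref{limitset} and Theorem \ref{rigid}, there is $f\in\Omega_*\cap H^1$ with $E(f)\le0$. If $\|f\|_2=\|Q\|_2$, Proposition \ref{var} shows that a translate of $Q$ belongs to $\Omega$.

Otherwise Theorem \ref{mr} applies to the solution $v$ with data $f$, which stays in $\Omega$ by Lemma \ref{limitset}. It yields $f_n=e^{i\gamma_n}v(t_n)^{\lambda_n}\in\Omega$ and $x_n\in\R^d$ with $f_n(\cdot+x_n)\weak Q$. By Lemma \ref{center}, the $x_n$ are bounded. Since $\Omega$ is weakly closed, it again contains a translate of $Q$.

The elements of $\Omega$ are radial, so in both cases $Q\in\Omega$. This is Theorem \ref{main1}. If $\|u_0\|_2=\|Q\|_2$, the functions in \eqref{conv} have the same norm as their weak limit and hence converge strongly. This is Theorem \ref{main2}.\qed

\end{document}
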